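\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Jac}{\operatorname{Jac}}

\begin{document}
\title[Product rules without Mahler's hypothesis]{Product rules for Dirichlet series\\ without Mahler's hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\zeta(s;f,g)=\sum_{k\in\N_0^p}g(k)f(k)^{-s}$, where $f$ and $g$ are polynomials. Friedman and Pereira showed that $\deg(f)\zeta(0;f,g)$ is additive under multiplication of polynomials satisfying Mahler's ellipticity hypothesis. We determine the range of this rule in a class containing the hypoelliptic and the Newton non-degenerate polynomials. Among the positive polynomials growing like powers of a given one, the rule holds if and only if all the series are regular at $s=0$. If they have poles there, a rule of order $r\le p$ takes its place, and the least possible $r$ exceeds the largest pole order by one. We compute $r$ from the Newton polytope in the non-degenerate case, and in all cases when $p=2$. For factors of unrelated growth we give a necessary and sufficient condition for the original rule, and show that in general there is no rule of any order.
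\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper concerns the behaviour at $s=0$ of the series
\[
\zeta(s;f,g):=\sum_{k\in\N_0^p}g(k)f(k)^{-s}\qquad(\re s\gg0),
\]
where $f,g\in\C[x]=\C[x_1,\dots,x_p]$ and $f$ is given as a product. Put $\ell(x):=1+x_1+\dots+x_p$. Estimates written with $\ll$ or $\asymp$ refer to the octant $\R^p_{\ge0}$. Mahler \cite{Ma} continued the series meromorphically, and proved it regular at $s=0$, when $f$ is non-constant, has no zero on the octant, and has a top-degree part $f_{\rm top}$ vanishing there only at the origin. The last two conditions amount to $|f|\asymp\ell^{\deg f}$. When every $f_j$ satisfies Mahler's hypothesis, Friedman and Pereira \cite{FP} proved the \emph{product rule}
\begin{equation}\label{FPrule}
\deg(f_1\cdots f_n)\,\zeta(0;f_1\cdots f_n,g)=\sum_{j=1}^n\deg(f_j)\,\zeta(0;f_j,g),
\end{equation}
which extends formulas of Shintani \cite{Sh} and of Eie and Chen \cite{EC}. We shall find out when \eqref{FPrule} survives without Mahler's hypothesis, and what replaces it when it does not.

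The continuation itself is known far more generally, in particular by the work of Sargos \cite{Sa} on non-degenerate polynomials and of Lichtin \cite{Li} on hypoelliptic ones. Less is known about special values. Castillo-Garate and Friedman \cite{CF} reduced $\zeta'(0;f_1\cdots f_n,1)$ to products of at most two factors, again in Mahler's setting. Essouabri and Matsumoto \cite{EM} evaluated multiple series with power-sum denominators, or with an elliptic last denominator. Au and Onodera \cite{AO} treated products of linear forms. We know of no earlier study of the range of validity of \eqref{FPrule}.

An easy example shows what to expect. It is observed in \cite{FP} that polynomials whose variables separate violate \eqref{FPrule}. So take $f_j=(x_1+a_j)(x_2+b_j)$ with $a_j,b_j>0$. Here and below, write $f_S:=\prod_{j\in S}f_j$ for $S\subset\{1,\dots,n\}$. The one-variable case of \eqref{FPrule} gives
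\[
|S|^2\,\zeta(0;f_S,1)=\sum_{j\in S}\big(\tfrac12-a_j\big)\cdot\sum_{j\in S}\big(\tfrac12-b_j\big).
\]
This is quadratic in the indicator vector $\one_S$ of $S$, and therefore
\[
9\,\zeta(0;f_1f_2f_3,1)=4\sum_{i<j}\zeta(0;f_if_j,1)-\sum_j\zeta(0;f_j,1).
\]
Accordingly, for $n>r\ge1$, we define the \emph{product rule of order $r$} to be
\begin{multline}\label{Pr}
\deg(f_1\cdots f_n)^r\,\zeta(0;f_1\cdots f_n,g)\\
=\sum_{1\le|S|\le r}(-1)^{r-|S|}\binom{n-|S|-1}{r-|S|}\deg(f_S)^r\,\zeta(0;f_S,g).
\end{multline}
For $r=1$ this is \eqref{FPrule}. If there is a pole at $s=0$, then $\zeta(0;f,g)$ denotes the constant term of the Laurent expansion. We fix continuous branches of the $\log f_j$ on the octant, real when $f_j>0$, and put $\log f_S=\sum_{j\in S}\log f_j$.

Our standing assumption is essentially one used by de Crisenoy \cite{dC} for twisted series. Write $(1+x)^\alpha:=\prod_i(1+x_i)^{\alpha_i}$.

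\medskip\noindent\textbf{Admissibility.} A polynomial $f$ is \emph{admissible} if it has no zero on $\R^p_{\ge0}$, if $|f(x)|\to\infty$ as $x\to\infty$ there, and if for some $\delta>0$
\begin{equation}\label{adm}
|\partial^\alpha f(x)|\ll|f(x)|\,(1+x)^{-\delta\alpha}\qquad(\alpha\in\N_0^p).
\end{equation}

\medskip\noindent This covers Mahler's polynomials, those that are hypoelliptic and zero-free on the octant, and $P(x_1+1,\dots,x_p+1)$ for every $P$ that has non-negative coefficients and involves all the variables. One cannot allow $\delta=0$, for then the series may have no continuation at all (Proposition \ref{Liouville}).

We call $f$ \emph{positive} if it is positive on the octant. We call $f$ and $h$ \emph{commensurate} if $|f|\asymp|h|^\kappa$ for some $\kappa>0$. Restriction to a generic ray shows that $\kappa=\deg f/\deg h$. Mahler's polynomials are exactly those commensurate with $\ell$.

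\begin{theorem}\label{Main}
Let $F$ be positive and admissible, and let $r\ge1$. The following are equivalent.
\begin{enumerate}
\item[(i)] The rule \eqref{Pr} of order $r$ holds for every $g$, every $n>r$ and all positive $f_1,\dots,f_n$ commensurate with $F$.
\item[(ii)] For every $g$ and every positive $f$ commensurate with $F$, the function $s^{r-1}\zeta(s;f,g)$ is regular at $s=0$.
\item[(iii)] For every $g$, the poles of $\zeta(s;F,g)$ at positive integers have order at most $r$.
\end{enumerate}
Moreover, {\rm(ii)} for a single $g$ implies {\rm(i)} for that $g$. The three statements are always true for $r=p$, and {\rm(i)} and {\rm(ii)} then hold for complex polynomials as well.
\end{theorem}

Thus \eqref{FPrule} is true on such a class as soon as the values in it exist. Let $r(F)$ be the least $r$ for which (i)--(iii) hold. Let $\Delta=\Delta(F)$ be the Newton polytope, the convex hull of the exponents occurring in $F$. Following Sargos, call $F$ \emph{non-degenerate} if $|F|\asymp\max_{\alpha\in\Delta}x^\alpha$. Finally, let $r(\Delta)$ be the largest codimension of a face of $\Delta$ that lies in no coordinate hyperplane. Then $r(\Delta)=1$ exactly when $\Delta$ is a simplex $\{\alpha\ge0:\sum w_i\alpha_i\le1\}$.

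\begin{theorem}\label{Newton}
Let $F$ be positive and admissible. If $F$ is non-degenerate, or if $p=2$, then $r(F)=r(\Delta)$. In the non-degenerate case, {\rm(i)} and {\rm(ii)} hold with $r=r(\Delta)$ for complex polynomials as well.
\end{theorem}

The theorem of Friedman and Pereira is the case $F=\ell$. In two variables, \eqref{FPrule} holds on the positive class of $F$ if and only if $\Delta$ is a triangle. For instance, it suffices that $F_{\rm top}$ be non-zero at $(1,0)$ and $(0,1)$, whatever its zeros in between.

We next drop commensurability. A \emph{family} is a set $\cC$ of admissible complex polynomials closed under multiplication. It is \emph{stable} if $f\in\cC$ implies $f+c\in\cC$ for all small $c>0$. We say that \emph{the product rule holds on $\cC$} if, for every $g$, the series $\zeta(s;f,g)$ with $f\in\cC$ are regular at $s=0$ and satisfy \eqref{FPrule}.

\begin{theorem}\label{Residue}
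The product rule holds on a family $\cC$ if the following condition is satisfied.
\begin{enumerate}
\item[(R)] For $f\in\cC$ and $g\in\C[x]$, the pole of $\zeta(s;f,g)$ at $s=1$ is at most simple, and $\deg(f)\Res_{s=1}\zeta(s;f,g)$ depends only on the rational function $g/f$.
\end{enumerate}
If $\cC$ is stable, this condition is also necessary.
\end{theorem}

The model for (R) is the Wodzicki residue, which accounts for the analogue of \eqref{FPrule} for elliptic operators \cite{KV,Sc}.

\begin{corollary}\label{Simplex}
Let $\cC$ be a stable family of non-degenerate polynomials, closed under complex conjugation. The product rule holds on $\cC$ if and only if the Newton polytopes of its members are dilates of one simplex $\{\alpha\ge0:\sum w_i\alpha_i\le1\}$.
\end{corollary}

So Mahler's class is maximal among such families. It can nevertheless be enlarged by degenerate polynomials. Let $Q_1,\dots,Q_b$ be real homogeneous polynomials with a common zero in $\R^p_{\ge0}-\{0\}$. Assume that at every such zero $x$ the matrix $(\partial Q_i/\partial x_j)$, with $j$ restricted to the indices for which $x_j\ne0$, has rank $b$. Put $\theta:=\ell^{-1}+\sum_iQ_i(x/\ell)^2$ and
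\[
\cC_Q:=\big\{f\in\C[x]:\ |f|\asymp\ell^m\theta^k\text{ for some integers }m>k\ge0\big\}.
\]

\begin{corollary}\label{Odd}
The set $\cC_Q$ is a stable family that strictly contains Mahler's class. The product rule holds on it if and only if $b$ is odd.
\end{corollary}

For example, when $p=2$ the factors in \eqref{FPrule} may be any mixture of Mahler polynomials and polynomials like $(x_1-x_2)^2+x_1+1$. Our last theorem shows that some relation between the factors is indispensable, whatever order or coefficients one allows.

\begin{theorem}\label{NoRule}
For every $n$ there are admissible $f_1,\dots,f_n$ in two variables, with non-negative coefficients, such that the $2^n-1$ linear forms $g\mapsto\zeta(0;f_S,g)$, $S\neq\emptyset$, are linearly independent.
\end{theorem}

Since $\zeta(s-N;f,g)=\zeta(s;f,gf^N)$, the rules above also apply at the negative integers. We do not give a combinatorial formula for $r(F)$ when $F$ is degenerate and $p\ge3$; there it is described only by Theorem \ref{Main}.

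In \S2 we continue the series, with a uniformity that permits approximation arguments. Theorems \ref{Main} and \ref{Residue} are proved in \S3. Section 4 contains the results that depend on Newton polytopes, and \S5 those on $\cC_Q$ and on $\delta=0$.

\section{Continuation of Dirichlet series through zeta integrals}

\noindent We begin with some consequences of \eqref{adm}.

\begin{lemma}\label{Basic}
Let $f$ be admissible.
\begin{enumerate}
\item[(a)] $\ell(h)^{-\deg f}\ll|f(x+h)/f(x)|\ll\ell(h)^{\deg f}$ for $x,h\in\R^p_{\ge0}$.
\item[(b)] If $P\in\C[x]$ and $|P|\ll|f|^\kappa$ with $\kappa\ge0$, then $|\partial^\alpha P|\ll|f|^\kappa(1+x)^{-\delta\alpha}$.
\item[(c)] If $\alpha\in\Delta(f)$ and $0\le\beta\le\alpha$ coordinatewise, then $\beta\in\Delta(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taylor's formula at $x$ and at $x+h$ gives (a). It also gives
\begin{equation}\label{box}
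|f(x+h)|\ll|f(x)|\qquad\big(0\le h_i\le(1+x_i)^\delta\big).
\end{equation}
The coefficients of a polynomial of bounded degree are dominated by its maximum on the unit cube. Rescaling the box in \eqref{box} therefore yields (b), and shows conversely that \eqref{box} implies \eqref{adm}.

For (c) we may assume that $x^\alpha$ occurs in $f$ and that $\beta$ is integral. Then $x^\beta$ occurs in $\partial^{\alpha-\beta}f$, which is $\ll\max_{\gamma\in\Delta(f)}x^\gamma$. Evaluation along generic monomial curves forces $\beta\in\Delta(f)$.
\end{proof}

In particular, products of admissible polynomials are admissible, and so is any polynomial commensurate with an admissible one. By the \L ojasiewicz inequality, $|f|\gg\ell^\eta$ for some $\eta>0$. Also $\arg f$ is bounded on the octant, since it varies by at most $\pi\deg f$ along a segment.

Fix admissible $f_1,\dots,f_n$, and write $f=f_1\cdots f_n$ and $\bff^{-\bs}=\prod f_j^{-s_j}$. For $I\subset\{1,\dots,p\}$ with $q$ elements, regard $\R^I_{\ge0}$ as a face of the octant. An \emph{atlas} for $I$ is a finite set of analytic maps $\pi:(0,1)^q\to\R^I_{>0}$, called charts, with functions $\chi_\pi\in C^\infty([0,1]^q)$, such that
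\[
\int_{\R^I_{\ge0}}\psi\,dx_I=\sum_\pi\int_{(0,1)^q}\psi(\pi(y))\,\chi_\pi(y)\,|\Jac\pi(y)|\,dy
\]
for integrable $\psi$. Each chart is required to have a \emph{depth} $e\le q$ with two properties.
\begin{enumerate}
\item[(A1)] The components of $\pi$, and $|\Jac\pi|$, become analytic on $[0,1]^q$ when multiplied by a power of $y_1\cdots y_e$.
\item[(A2)] There are integers $v_{lj}>0$ such that $y_1^{v_{1j}}\cdots y_e^{v_{ej}}f_j(\pi(y))$ is analytic and zero-free on $[0,1]^q$ for each $j$.
\end{enumerate}
We attach to the chart the linear forms $L_l(\bs)=\sum_jv_{lj}s_j$, $1\le l\le e$. If the $f_j$ are commensurate, every $L_l$ is proportional to
\[
\Lambda(\bs):=\deg(f_1)s_1+\dots+\deg(f_n)s_n.
\]

\begin{lemma}\label{Atlas}
Every $I$ has an atlas.
\end{lemma}

\begin{proof}
We use Hironaka's theorem \cite{Hi} as Atiyah did \cite{At}. For a real polynomial $P\ne0$ on $\R^q$, it provides a proper analytic map from a manifold onto $\R^q$, an isomorphism over $\{P\ne0\}$, for which the pull-back of $P$ and the Jacobian are locally monomials times units.

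Put $t_i=1/(1+x_i)$ for $i\in I$. Multiply the restriction of $f_j$ to the face by a power of $\prod t_i$ to get a polynomial $\tilde f_j(t)$, and take $P=\prod t_i(1-t_i)\prod|\tilde f_j|^2$. By unique factorization of convergent power series, $t_i$, $1-t_i$ and $\tilde f_j$ are locally monomials times units. So the preimage of $(0,1)^q$ is locally a union of orthants, up to a null set. A partition of unity on the compact preimage of $[0,1]^q$ gives finitely many charts.

In a chart, let $y_1,\dots,y_e$ be the coordinates that divide some $t_i$. Then (A1) holds. As a single $y_l$ tends to $0$, the point $x$ tends to infinity if $l\le e$ and stays bounded otherwise. Hence $f_j$ has a pole along $y_l=0$ in the first case, and order zero in the second. This is (A2).
\end{proof}

Let $R=(R_1,\dots,R_t)$ be a tuple of elements of $\C[x,1/f]$ that are bounded on the octant. Let $V\subset\C^t$ be a bounded open neighbourhood of the closure of $R(\R^p_{\ge0})$. For $g\in\C[x]$ and $\Phi$ bounded and holomorphic on $V$, put
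\[
D(\bs;\Phi):=\sum_{k\in\N_0^p}g(k)\,\Phi(R(k))\,\bff(k)^{-\bs}\qquad(\re s_j\gg0).
\]

\begin{proposition}\label{Cont}
{\rm(a)} Choose an atlas for each $I$. The function $D(\bs;\Phi)$ is meromorphic on $\C^n$. On any ball $U$ it is a sum, over all the charts, of terms
\begin{equation}\label{terms}
H(\bs;\Phi)\Big/\prod_{l=1}^e\prod_{\nu=-N}^N\big(L_l(\bs)-\nu\big).
\end{equation}
Here $H$ is holomorphic on $U$ and linear in $\Phi$, and $|H|\le C\sup_V|\Phi|$, with $N$ and $C$ independent of $\Phi$. The terms with $I=\{1,\dots,p\}$ add up to $\int_{\R^p_{\ge0}}g\,\Phi(R)\,\bff^{-\bs}dx$.

{\rm(b)} Suppose that $\Lambda(\bs)\int_{\R^I_{\ge0}}A\,\bff^{-\bs}dx_I$ is holomorphic at $\bs=0$ for all $A\in\C[x,1/f]$, all $I$, and all fixed non-negative values of the remaining variables. Then so is $\Lambda(\bs)\sum_kA(k)\bff(k)^{-\bs}$, for all such $A$.
\end{proposition}

\begin{proof}
Enlarge $U$ so that it contains $0$ and points with all $\re s_j$ large. Let $\psi=g\,\Phi(R)\,\bff^{-\bs}$. We apply in each variable the Euler--Maclaurin formula
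\[
\sum_{k\ge0}\psi(k)=\int_0^\infty\psi\,dx-\sum_{i=0}^{m-1}\frac{B_{i+1}}{(i+1)!}\psi^{(i)}(0)-\frac{(-1)^m}{m!}\int_0^\infty B_m(\{x\})\psi^{(m)}(x)\,dx,
\]
with $m$ to be chosen last. Writing $J$ for the complement of $I$, we obtain
\begin{equation}\label{EM}
D(\bs;\Phi)=\sum_I\ \sum_{\alpha\in\{0,\dots,m\}^J}\int_{\R^J_{\ge0}}\Big(\int_{\R^I_{\ge0}}\partial^\alpha\psi\,dx_I\Big)\,d\mu_\alpha(x_J).
\end{equation}
The measure $\mu_\alpha$ is a product. Its $i$th factor is a multiple of the point mass at $0$ if $\alpha_i<m$, and has bounded density if $\alpha_i=m$. Put $X=\prod_{i\in J}(1+x_i)$. Then $(1+x)^{-\delta\alpha}=X^{-\delta m}$ on the support of $\mu_\alpha$.

Fix a chart $\pi$ for $I$. Suppose that $P/f^\lambda$ is bounded. By Lemma \ref{Basic}(b), the quotient $P(x_I,x_J)/f(x_I,0)^\lambda$ is a polynomial in $x_J$ whose coefficients are bounded functions of $x_I$. In the chart each coefficient is an analytic function divided by a monomial. Being bounded, it is analytic on $[0,1]^q$. In the same way,
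\[
u_j:=y_1^{v_{1j}}\cdots y_e^{v_{ej}}f_j(\pi(y),x_J)
\]
is a polynomial in $x_J$ with analytic coefficients, and $|u_j|\gg X^{-\deg f_j}$ by Lemma \ref{Basic}(a). It follows that $P/f^\lambda$ and $u_j^{-s_j}$ are smooth in $y\in[0,1]^q$, and that each of their $y$-derivatives is bounded by a constant times a power of $X$, uniformly for $\bs\in U$.

Write $R_i=P_i/f^\lambda$. Then $\partial^\alpha\psi$ is $\bff^{-\bs}$ times a finite sum of products. Each product consists of a polynomial in $\bs$, a derivative $\partial^\gamma g$, a derivative of $\Phi$ evaluated at $R$, and factors from the finite list
\[
\partial^\beta f_j/f_j,\qquad\partial^\beta P_i/f^\lambda,
\]
with $\gamma+\sum\beta=\alpha$. A factor from the list is $\ll(1+x)^{-\delta\beta}$, and the $\beta$ and $\gamma$ that occur are bounded independently of $m$. The contribution of the chart to the inner integral in \eqref{EM} is thus
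\[
\int_{[0,1]^q}\prod_{l\le e}y_l^{L_l(\bs)-a}\ \Psi(y,x_J,\bs)\,dy,
\]
where the integer $a$ depends only on $g$ and $\pi$, and $\Psi$ is smooth in $y$ and entire in $\bs$.

Choose $N\ge a$ with $\re L_l-a+N\ge0$ on $U$. A $y$-derivative of order at most $pN$ affects at most $pN$ of the listed factors, and the others keep their bounds. Hence, on the support of $\mu_\alpha$,
\begin{equation}\label{gain}
\|\Psi\|_{C^{pN}([0,1]^q)}\ll_m X^{C_0-\delta m}\sup\nolimits_V|\Phi|,
\end{equation}
with $C_0$ independent of $m$. Now apply the identity
\[
\int_0^1y^z\Psi\,dy=\frac1{z+1}\int_0^1y^{z+1}\big((z+2)\Psi+(y-1)\Psi'\big)\,dy
\]
$N$ times in each of $y_1,\dots,y_e$. This gives an expression of the form \eqref{terms}, whose numerator is bounded by the right side of \eqref{gain}. If $\delta m\ge C_0+2$, we may integrate it against $\mu_\alpha$. This proves (a).

For (b) take $R=1/f$ and let $\Phi$ be a power. Each inner integral $Y$ in \eqref{EM} is then a combination, with coefficients in $\C[\bs]$, of integrals as in the hypothesis. Let $\Pi$ be the product of all the denominators in \eqref{terms}. The hypothesis says that, along each hyperplane through $0$, the holomorphic function $\Lambda\Pi Y$ vanishes to at least the same order as $\Pi$. By \eqref{gain}, this property survives integration against $\mu_\alpha$.
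\end{proof}

Since $v_{lj}>0$, we may restrict \eqref{terms} to any line $\bs=s\one_S$ with $S\ne\emptyset$. There the poles have order at most $p$, and \emph{each Laurent coefficient is continuous for uniform convergence of $\Phi$ on $V$}. The bound on $H$ also lets us continue term by term any expansion that converges normally on $U\times V$.

\section{Product rules and poles at the integers}

\noindent From now on we omit the argument $k$ in sums over $\N_0^p$. We need two identities. The first is summation by parts. Let $G$ be the polynomial with $G(k)=\sum_{i=0}^{k_1}g(i,k_2,\dots,k_p)$, and let $f^+(x)=f(x+\be_1)$, where $\be_1,\dots,\be_p$ is the standard basis. Then
\begin{equation}\label{parts}
\zeta(s;f,g)=\zeta(s;f,G)-\zeta(s;f^+,G).
\end{equation}
The second is the binomial expansion. If $f$ and $fh$ are admissible and $|c|<\inf|f|$, then
\begin{equation}\label{binom}
\zeta\big(s;(f+c)h,g\big)=\sum_{\lambda\ge0}c^\lambda\binom{-s}{\lambda}\sum_kg\,f^{-\lambda}(fh)^{-s}.
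\end{equation}
The part of \eqref{binom} with $\lambda$ large converges absolutely for $\re s>-1$ and vanishes at $s=0$. So the principal part and the constant term at $s=0$ are polynomials in $c$, which can be computed term by term.

\begin{lemma}\label{Poly}
{\rm(a)} If $\Lambda(\bs)^r\sum_kg\,\bff^{-\bs}$ is holomorphic at $\bs=0$ and $n>r$, then \eqref{Pr} holds.

{\rm(b)} If this holomorphy holds for the pair $(f,f^+)$ and the numerator $G$, then $s^{r-1}\zeta(s;f,g)$ is regular at $s=0$.
\end{lemma}

\begin{proof}
Let $\sum_{i\ge0}H_i(\bs)$ be the expansion of the holomorphic function in homogeneous polynomials. Putting $\bs=s\one_S$ gives
\begin{equation}\label{homog}
\deg(f_S)^r\,\zeta(s;f_S,g)=\sum_{i\ge0}H_i(\one_S)\,s^{i-r}.
\end{equation}
Thus $\deg(f_S)^r\zeta(0;f_S,g)=H_r(\one_S)$. Differences of $H_r$ of order greater than $r$ vanish, so
\[
H_r(1,\dots,1)=\sum_{|T|\le r}\ \sum_{S\subset T}(-1)^{|T|-|S|}H_r(\one_S).
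\]
Now (a) follows from $H_r(0)=0$ and $\sum_{i\le j}(-1)^i\binom mi=(-1)^j\binom{m-1}j$.

For (b), formula \eqref{homog} shows that both terms on the right of \eqref{parts} begin with $H_0\deg(f)^{-r}s^{-r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For commensurate complex $f_j$, at most $p$ factors of each denominator in \eqref{terms} vanish at $0$, and they are proportional to $\Lambda$. So Lemma \ref{Poly} applies with $r=p$, since $f^+$ is commensurate with $f$ by Lemma \ref{Basic}(a). This gives (i) and (ii) for $r=p$.

For general $r$, consider the following property of a polynomial $g$:
\begin{equation}\tag{$*$}
s^r\sum_kg\,B\,F^{-s}\ \text{ is regular at $0$ for every bounded }B\in\R[x,1/F].
\end{equation}
Write $B=P/F^\lambda$ with $\lambda\ge1$. The sum is $\zeta(s+\lambda;F,gP)$, so (iii) implies $(*)$ for all $g$.

\smallskip\noindent\emph{Condition {\rm(ii)} for $g$ implies $(*)$ for $g$.} For small real $c$, the polynomial $F^\lambda+cP$ is positive and commensurate with $F$. By Proposition \ref{Cont} with $R=B$, the expansion
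\[
\zeta(s;F^\lambda+cP,g)=\sum_{i\ge0}c^i\binom{-s}i\sum_kg\,B^iF^{-\lambda s}
\]
remains valid near $s=0$, and makes each Laurent coefficient a power series in $c$. The coefficient of $c$ gives $(*)$.

\smallskip\noindent\emph{Property $(*)$ implies {\rm(i)} and {\rm(ii)}.} Let $f_1,\dots,f_n$ be positive and commensurate with $F$. Put $d=\deg F$ and $R_j=f_j^d/F^{\deg f_j}$. The values of $R_j$ lie in a compact subinterval of $(0,\infty)$, and
\begin{equation}\label{logexp}
\sum_kg\,\bff^{-\bs}=\sum_{\alpha\in\N_0^n}\frac{(-\bs/d)^\alpha}{\alpha!}\,E_\alpha\big(\Lambda(\bs)/d\big),\qquad E_\alpha(z):=\sum_kg\,F^{-z}\prod_j(\log R_j)^{\alpha_j}.
\end{equation}
On a complex neighbourhood of such an interval, the logarithm is the uniform limit of its Taylor polynomials about a large positive number. We apply Proposition \ref{Cont} to the single polynomial $F$. By $(*)$ and the continuity of Laurent coefficients, $z^rE_\alpha(z)$ is holomorphic on a fixed disc about $0$. By the bound on $H$ and the maximum principle, it is $O(C^{|\alpha|})$ there. Hence $\Lambda(\bs)^r$ times \eqref{logexp} is holomorphic at $0$. Lemma \ref{Poly} gives (i) for this $g$, and gives (ii) if $(*)$ holds for all $g$.

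\smallskip\noindent\emph{Condition {\rm(i)} implies {\rm(iii)}.} Let $\lambda\ge1$, and let $\sum_{i=1}^pa_is^{-i}$ be the principal part of $\zeta(s+\lambda;F,g)$ at $0$. Replacing $(\lambda,g)$ by $(\lambda+p,gF^p)$, we may assume $\lambda\ge p$. Write $\binom{-s}\lambda=\sum_{i=1}^\lambda b_is^i$; no $b_i$ is zero. By \eqref{binom}, for integers $m\ge1$, the coefficient of $c^\lambda$ in $m^r\zeta\big(0;(F+c)F^{m-1},g\big)$ is
\[
\varphi(m):=\sum_{i=1}^pa_ib_i\,m^{r-i}.
\]
Apply \eqref{Pr} with $n=r+1$, $f_1=(F+c)F^{m-1}$ and $f_2=\dots=f_n=F$. Only the sets $S$ containing $1$ contribute to the coefficient of $c^\lambda$, and we get
\[
\sum_{j=0}^r(-1)^j\binom rj\varphi(m+j)=0\qquad(m\ge1).
\]
So $\varphi$ agrees with a polynomial on the positive integers. Therefore $a_i=0$ for $i>r$.
\end{proof}

Formula \eqref{homog} treats the higher Laurent coefficients as well. The coefficient of $s^j$ satisfies \eqref{Pr} with $r+j$ in place of $r$, except that the weights remain $\deg(f_S)^r$. For $r=j=1$ this is the reduction to pairs found in \cite{CF}.

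\begin{proof}[Proof of Theorem \ref{Residue}]
Assume (R). If $A=g/f^\lambda$, then $\sum_kAf^{-s}=\zeta(1+s/\lambda;f^\lambda,g)$. So (R) is equivalent to the following statement.
\begin{enumerate}
\item[(R$'$)] For $f\in\cC$ and $A\in\C[x,1/f]$, the series $\sum_kAf^{-s}$ has at most a simple pole at $0$, and $\deg(f)\Res_{s=0}\sum_kAf^{-s}$ depends only on $A$.
\end{enumerate}
Let $f=f_1\cdots f_n$ with $f_j\in\cC$, and put $M_j=\log f_j^+-\log f_j$. We first show that $M_j$ can be approximated, in the sense of \S2, by elements of $\C[x,1/f_j]$. Put
\[
R^{(j)}=\Big(\frac{\partial_1^if_j}{i!\,f_j}\Big)_{1\le i\le\deg f_j},\qquad\varphi_t(z)=1+\sum_iz_it^i\qquad(0\le t\le1).
\]
Then $\varphi_t(R^{(j)}(x))=f_j(x+t\be_1)/f_j(x)$. By Lemma \ref{Basic}(a), $|\varphi_t|$ is bounded below, uniformly in $t$, on a bounded neighbourhood $V_j$ of the closure of the range of $R^{(j)}$. Let $\mathcal A$ be the uniform closure of the polynomials on $V_j$. The set of $t$ with $1/\varphi_t\in\mathcal A$ contains $0$. It is open because $\mathcal A$ is a Banach algebra, and closed because $1/\varphi_t$ depends continuously on $t$ in the uniform norm. So it is all of $[0,1]$, and
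\[
M_j=\Phi_j(R^{(j)}),\qquad\text{where }\ \Phi_j:=\int_0^1\frac{\partial_t\varphi_t}{\varphi_t}\,dt\in\mathcal A.
\]

Put $M=\sum_jM_j$. By (R$'$) and the continuity of Laurent coefficients, each series $\sum_kGM^if^{-s}$ has at most a simple pole at $0$. For the same reason,
\begin{equation}\label{resj}
\deg(f)\Res_{s=0}\sum_kGM_jf^{-s}=\deg(f_j)\Res_{s=0}\sum_kGM_jf_j^{-s}.
\end{equation}
On the other hand, \eqref{parts} can be written
\[
\zeta(s;f,g)=-\sum_{i\ge1}\frac{(-s)^i}{i!}\sum_kGM^if^{-s}.
\]
Hence $\zeta(s;f,g)$ is regular at $0$, with value $\Res_{s=0}\sum_kGMf^{-s}$. The same applies to each $f_j$. Summing \eqref{resj} over $j$ gives \eqref{FPrule}.

Conversely, suppose that $\cC$ is stable and that the product rule holds on it. The coefficient of $c$ in \eqref{binom} is $-s\,\zeta(s+1;fh,gh)$. With $h=1$, the regularity of $\zeta(s;f+c,g)$ at $0$ shows that the pole of $\zeta(s;f,g)$ at $1$ is at most simple. With $h\in\cC$, the coefficient of $c$ in the rule for the pair $(f+c,h)$ gives
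\[
\deg(fh)\Res_{s=1}\zeta(s;fh,gh)=\deg(f)\Res_{s=1}\zeta(s;f,g).
\]
If $g/f=g'/h$, the left side is unchanged on exchanging $(f,g)$ with $(h,g')$. This proves (R).
\end{proof}

\section{Special values and Newton polytopes}

\noindent Let $F$ be positive and admissible, with Newton polytope $\Delta$ and support function $H(\xi)=\max_{\alpha\in\Delta}\langle\alpha,\xi\rangle$. By Lemma \ref{Basic}(c), $\Delta$ has $p$ coordinate facets, with outer normals $-\be_i$ and $H(-\be_i)=0$. Every other facet has an outer normal $w\ge0$ with $H(w)>0$. These other facets cover the connected set $\partial\Delta\cap\R^p_{>0}$. If there are several of them, two must meet in $\R^p_{>0}$. So $r(\Delta)=1$ exactly when there is only one, as stated in \S1.

\begin{proof}[Proof of Theorem \ref{Newton} for non-degenerate $F$]
We use monomial charts, as Sargos does \cite{Sa}, but choose them so as to control the depth.

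We claim that the normal cone $\sigma$ of any face of $\Delta$ can be cut into simplicial cones spanned by facet normals, each with at most $r(\Delta)$ generators other than the $-\be_i$. If no $-\be_i$ is a ray of $\sigma$, then $\dim\sigma\le r(\Delta)$ and any triangulation will do. If $-\be_i$ is a ray, then $\sigma$ is the union of the cones $\tau-\R_{\ge0}\be_i$, over the facets $\tau$ of $\sigma$ not containing that ray. The claim follows by induction on $\dim\sigma$.

Doing this at the vertices cuts $\R^p$ into simplicial cones. To a cone with integral generators $w_1,\dots,w_p$, attach the chart
\begin{equation}\label{toric}
x_i=\prod_ly_l^{-w_{li}}\qquad(0<y_l<1),
\end{equation}
with $\chi=1$. The Jacobian is a constant times $x_1\cdots x_p/(y_1\cdots y_p)$, and $\max_{\alpha\in\Delta}x^\alpha=\prod y_l^{-H(w_l)}$. A complex $f_j$ commensurate with $F$ becomes a Laurent polynomial in $y$ whose modulus is comparable to a power of this monomial. So it is a monomial times a polynomial without zeros on $[0,1]^p$. Thus (A1) and (A2) hold, and the depth is the number of $w_l$ other than the $-\be_i$.

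The same construction applies on each face of the octant, with the polytope $\Delta\cap\R^I$, and $r(\Delta\cap\R^I)\le r(\Delta)$. To see the inequality, remove one coordinate at a time. Each face of $\Delta\cap\{\alpha_i=0\}$ lies in a face of $\Delta$ that has one more dimension and is not contained in $\{\alpha_i=0\}$.

All charts now have depth at most $r(\Delta)$. Proposition \ref{Cont} and Lemma \ref{Poly} give (i) and (ii) with $r=r(\Delta)$, for complex polynomials.

The lower bound is a form of Sargos's calculation of the first pole \cite{Sa2}. Let $\Gamma$ be a face of codimension $r(\Delta)$ lying in no coordinate hyperplane. Its normal cone $\sigma$ lies in $\R^p_{\ge0}$. Choose an integer $\lambda\ge1$ and a lattice point $\beta$ in the relative interior of $\lambda\Gamma$. All $\beta_i$ are at least $1$, so $g=(1+x)^{\beta-\one}$ is a polynomial, where $\one=(1,\dots,1)$. Comparing the sum with the integral and putting $\xi_i=\log(1+x_i)$, we find for $0<s<1$ that
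\[
\zeta(\lambda+s;F,g)\asymp\int_{\R^p_{\ge0}}\exp\big(\langle\beta,\xi\rangle-\lambda H(\xi)-sH(\xi)\big)\,d\xi.
\]
Here $\langle\beta,\xi\rangle-\lambda H(\xi)$ is non-positive, and it is bounded on $\sigma+[0,1]^p$. So the integral converges and is $\gg s^{-\dim\sigma}=s^{-r(\Delta)}$. By (iii), $r(F)\ge r(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Newton} for $p=2$]
We must decide whether some series $\sum_kAF^{-s}$, with $A\in\C[x,1/F]$, has a double pole at $0$. By Proposition \ref{Cont}(a), its coefficient of $s^{-2}$ is that of $\int_{\R^2_{\ge0}}AF^{-s}dx$.

Choose a point of $\R^2_{>0}$ at which, for every edge of $\Delta$, the sum of the terms of $F$ on that edge is non-zero. After rescaling the variables in the integral, we may suppose that it is $(1,1)$. Use the charts \eqref{toric}, one for each vertex $\beta$ of $\Delta$, where $w_1,w_2$ are the normals of the edges at $\beta$. In such a chart $F=x^\beta\tilde F(y)$, and the polynomial $\tilde F$ is non-zero at the four corners of $[0,1]^2$. Its zeros in the square are finitely many points in the interiors of the sides $y_l=0$. After a partition of unity, a double pole can come only from these zeros or from $y=0$.

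\emph{The zeros of $\tilde F$ contribute no double pole.} Near such a zero we have affine coordinates $(\rho,z)$ in which the domain is $\rho>0$. Blow up real points above it until $\rho\tilde F$ is locally a monomial times a unit. A double pole can then arise only where two branches of the total transform of $\{\rho=0\}$ cross. In local coordinates $(t_1,t_2)$ at a crossing we have, up to units,
\[
\rho=t^\mu,\qquad d\rho\wedge dz=t^\nu\,\frac{dt_1\wedge dt_2}{t_1t_2},\qquad F=t^{-v},
\]
with $v_1,v_2>0$.

We claim that neither $\nu$ nor $\nu-\mu$ lies in $2\Z^2$. This says that neither $d\rho\wedge dz$ nor $\rho^{-1}d\rho\wedge dz$ has odd order along both branches. Initially there are no crossings. Suppose we blow up a point where a $2$-form has orders $a$ and $a'$ along the two branches, with $a'=0$ if only one branch is present. The new curve has order $a+a'+1$. This is odd together with $a$, or with $a'$, only if $a$ and $a'$ were both odd. The claim follows by induction.

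On the quadrant with signs $\epsilon\in\{\pm1\}^2$, the integrand is
\[
\epsilon^\nu\,\Psi(t)\,|t_1|^{v_1s}|t_2|^{v_2s}u(t)^{-s}\,\frac{dt_1\,dt_2}{|t_1t_2|}.
\]
Here $u$ is a positive unit, $\Psi$ is a smooth function divided by a monomial, and neither depends on $\epsilon$. The coefficient of $s^{-2}$ in the integral is $\epsilon^\nu\Psi_0/(v_1v_2)$, where $\Psi_0$ is the constant term of the formal expansion of $\Psi$. The domain $\rho>0$ consists of the quadrants with $\epsilon^\mu=\eta$, for a fixed sign $\eta$. By the claim,
\[
\sum_{\epsilon^\mu=\eta}\epsilon^\nu=\frac12\sum_\epsilon\big(\epsilon^\nu+\eta\,\epsilon^{\nu-\mu}\big)=0.
\]

\emph{The points $y=0$.} If $\beta$ lies on an axis, one of the $w_l$ is some $-\be_i$, and $y=0$ contributes at most a simple pole. So $r(F)=1$ when $\Delta$ is a triangle. Otherwise there is a vertex $\beta'$ off the axes, and we take $A=x^{\beta'-\one}/F$. In the chart at $\beta$ the integrand is a positive constant times
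\[
x^{\beta'-\beta}\,\tilde F^{-1}F^{-s}\,\frac{dy_1\,dy_2}{y_1y_2}.
\]
The factor $x^{\beta'-\beta}$ is a monomial in $y$ with non-negative exponents, and it is constant only for $\beta=\beta'$. So exactly one chart contributes a double pole, and $r(F)=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Simplex}]
If the polytopes are dilates of one simplex, the members of $\cC$ are commensurate, and Theorem \ref{Newton} applies with $F=f\bar f$ for any $f\in\cC$.

Conversely, let the rule hold, and let $f,h\in\cC$. Put $F=f\bar fh\bar h$. Theorem \ref{Residue}, in the form (R$'$), gives $r(F)=1$. So $\Delta(F)=2\Delta(f)+2\Delta(h)$ has a single non-coordinate facet. Each facet normal of a summand is a facet normal of the sum. Hence $\Delta(f)$ and $\Delta(h)$ are dilates of the same simplex.
\end{proof}

The next lemma compares residues without computing them.

\begin{lemma}\label{Abel}
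Let $f$ and $h$ be positive and admissible, and let $\kappa>0$ and $A\ge0$. If $\sum_kA\,|\log f-\kappa\log h|\,\ell^{-s}\ll1/s$ as $s\to0^+$, then $\sum_kA\,(f^{-s}-h^{-\kappa s})$ remains bounded.
\end{lemma}

\begin{proof}
By the mean value theorem, $|f^{-s}-h^{-\kappa s}|\ll s\,|\log f-\kappa\log h|\,\ell^{-\eta s}$ for some $\eta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NoRule}]
Take pairwise non-parallel vectors $w_i\in\Z^2_{>0}$ for $1\le i<2^n$, and consider the polygons
\[
\Delta_j=\{\alpha\in\R^2_{\ge0}:\langle w_i,\alpha\rangle\le z_{ij}\text{ for all }i\}\qquad(1\le j\le n).
\]
When each $z_{ij}$ is close to the length of $w_i$, every inequality defines an edge. Put $z_{iS}=\sum_{j\in S}z_{ij}$. The rational functions $1/\sum_{j\in S}z_j$ have distinct poles, so they are linearly independent. We can therefore choose rational $z_{ij}$ for which the square matrix $(1/z_{iS})_{i,S}$ is invertible. After a common dilation the polygons have integral vertices. Put $h_j=\sum_{\alpha\in\Delta_j\cap\Z^2}x^\alpha$.

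We take $f_j=h_j+c_j$, choosing small positive constants $c_n,\dots,c_1$ in turn. Suppose that $c_{j+1},\dots,c_n$ have been chosen, together with $m=2^{n-j}-1$ polynomials $g'_l$, so that the matrix of the $\zeta(0;f_S,g'_l)$ for $\emptyset\ne S\subset\{j+1,\dots,n\}$ is invertible. There are $m+1$ new sets $S$, those with least element $j$. For these, $\zeta(0;f_S,g)$ is a polynomial in $c_j$, by \eqref{binom}. Choose $\lambda\ge2$ greater than its degree for all new $S$ and all $g=g'_l$.

Let $\beta_i$ be a lattice point interior to the $i$th edge of $\lambda\Delta_j$. Put $g_i=(1+x)^{\beta_i-\one}$ and $A=g_ih_j^{-\lambda}$. In the coordinates $\xi=\log(1+x)$ we have $A\,dx\asymp\exp(-d(\xi))\,d\xi$, where $d(\xi)$ is comparable to the distance from $\xi$ to the ray $\R_{\ge0}w_i$. Hence $\sum_kAh_j^{-s}\asymp1/s$ as $s\to0^+$. This series therefore has a simple pole at $0$, whose residue we write as $a_i/z_{ij}$, with $a_i>0$. Moreover,
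\[
\log f_S-(z_{iS}/z_{ij})\log h_j\ll1+d(\xi).
\]
By Lemma \ref{Abel}, $\sum_kAf_S^{-s}$ has a simple pole with residue $a_i/z_{iS}$. With any further factor $h_j^{-1}$, the series converges near $s=0$. So \eqref{binom} shows that, for new $S$, the polynomial $\zeta(0;f_S,g_i)$ has degree $\lambda$ in $c_j$ and leading coefficient $(-1)^\lambda a_i/(\lambda z_{iS})$.

Choose $m+1$ indices $i$ for which the matrix $(1/z_{iS})$, with $S$ new, is invertible. Form the determinant of the $\zeta(0;f_S,g)$, where $g$ runs through the $g'_l$ and these $g_i$, and $\emptyset\ne S\subset\{j,\dots,n\}$. The old columns do not involve $c_j$. The coefficient of $c_j^{\lambda(m+1)}$ is thus a block triangular determinant with two invertible diagonal blocks. So the determinant is non-zero for a suitable small $c_j>0$, and the induction continues.
\end{proof}

\section{Special values for degenerate polynomials}

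\begin{proof}[Proof of Corollary \ref{Odd}]
If $0\le h_i\le(1+x_i)^{1/2}$, then replacing $x$ by $x+h$ changes $\ell$ by a bounded factor and $x/\ell$ by $O(\ell^{-1/2})$. So $\theta$ changes by a bounded factor. By \eqref{box} and $\theta\ge1/\ell$, the members of $\cC_Q$ are admissible. They clearly form a stable family, and restriction to a generic ray shows that $m=\deg f$. Mahler's class is the case $k=0$. For $m=2\max_i\deg Q_i$, the polynomial $\ell^m\theta$ belongs to $\cC_Q$ but not to Mahler's class.

We use the coordinates $\sigma=x/\ell$ and put $\rho=1/\ell=1-\sum\sigma_i$. They map the octant onto a simplex minus its face $\rho=0$, and $dx=\rho^{-p-1}d\sigma$. Consider a point of the closed simplex where $\rho=0$ and $Q=0$. There the differentials of $\rho$, of the $Q_i$ and of the vanishing $\sigma_i$ are independent. This follows from the rank condition, because the radial vector is annihilated by all of them except $d\rho$. So near that point there are analytic coordinates $(\rho,u,z)$, with $u=Q(\sigma)\in\R^b$, in which the simplex is given by $\rho\ge0$ and sign conditions on $z$ alone.

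\smallskip\noindent\emph{Let $b$ be odd.} We check the hypothesis of Proposition \ref{Cont}(b) for polynomials $f_j$ with $|f_j|\asymp\ell^{m_j}\theta^{k_j}$. By Lemma \ref{Basic}(a), fixing some variables gives polynomials of the same kind in the remaining ones. They have the same $m_j$ and $k_j$, and the restricted $Q_i$ still satisfy the rank condition at their zeros, if any. So it is enough to treat $\int_{\R^p_{\ge0}}A\,\bff^{-\bs}dx$.

The function $\tilde f_j=\rho^{m_j}f_j$ is a polynomial in $\sigma$, with $|\tilde f_j|\asymp(\rho+|Q|^2)^{k_j}$. Take a partition of unity on the closed simplex. Away from $\rho=Q=0$, the integrand is $\rho^{\Lambda(\bs)-a}$ times a smooth function, with $a\in\Z$. Near $\bs=0$ this gives at most a simple pole along $\Lambda=0$.

Near a point with $\rho=Q=0$, substitute
\[
\rho=\tau^2(1-|\omega|^2),\qquad u=\tau\omega,\qquad d\rho\,du=2\tau^{b+1}d\tau\,d\omega\qquad(\tau\ge0,\ |\omega|\le1).
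\]
The formulas for $\rho$ and $u$ make sense for $\tau<0$, and are invariant under $(\tau,\omega)\mapsto(-\tau,-\omega)$. Hence $\tilde f_j=\tau^{2k_j}U_j$, where $U_j$ is analytic, zero-free and invariant. A continuous branch of $\log U_j$ is also invariant, since the involution has fixed points. The local integral is therefore
\[
\int\tau^{2\sum_j(m_j-k_j)s_j-2a'+b+1}\,(1-|\omega|^2)^{\Lambda(\bs)-a}\,\Psi(\tau,\omega,z,\bs)\,d\tau\,d\omega\,dz,
\]
with $a,a'\in\Z$ and with $\Psi$ smooth and invariant. Averaging over $\omega\mapsto-\omega$, we may suppose that $\Psi$ is even in $\tau$. Integration in $\tau$ then produces poles only where the exponent of $\tau$ is an odd integer. At $\bs=0$ this exponent is even. Integration in $\omega$ produces at most a simple pole along $\Lambda=0$.

By Proposition \ref{Cont}(b), $\Lambda(\bs)\sum_kA\,\bff^{-\bs}$ is holomorphic at $0$. Take $n=2$ and $A=g_1/f_1=g_2/f_2$, and restrict to the two coordinate axes. This gives (R), and Theorem \ref{Residue} gives the product rule.

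\smallskip\noindent\emph{Let $b$ be even.} Take $f=\ell^m\theta$ with $m=2\max_i\deg Q_i$, and put
\[
A=\ell^{b/2-p}(\ell\theta)^{-p}=\ell^{b/2+p(m-2)}f^{-p}\in\C[x,1/f].
\]
Then $A\,\ell^{-s}dx=\rho^{s-1-b/2}(1+|Q|^2/\rho)^{-p}\,d\sigma$. Since $p>b/2$, the integral of $(1+|Q|^2/\rho)^{-p}$ over a level set of $\rho$ is $\asymp\rho^{b/2}$ as $\rho\to0$. This remains true with an extra factor $1+\log(\ell\theta)$, since $\ell\theta=1+|Q|^2/\rho$. Sums are comparable with integrals here, because $\ell$ and $\theta$ vary by bounded factors on unit cubes. So $\sum_kA\,\ell^{-s}$ has a simple pole at $0$, with residue $a>0$, say. Now
\[
\log f-(m-1)\log\ell=\log(f\ell)-m\log\ell=\log(\ell\theta).
\]
By Lemma \ref{Abel}, the residues of $\sum_kAf^{-s}$ and $\sum_kA(f\ell)^{-s}$ are $a/(m-1)$ and $a/m$. Condition (R$'$) would require $m/(m-1)=(m+1)/m$. So the product rule fails on $\cC_Q$.
\end{proof}

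Regularity at $s=0$ does not by itself imply the product rule once commensurability is dropped. Consider the stable family of positive admissible $f$ in two variables with $f_{\rm top}(1,0)f_{\rm top}(0,1)\ne0$. All its series are regular at $0$, by Theorem \ref{Newton}. It contains $\ell$ and $f=(x_1-x_2)^6+\ell^2$. For $A=(x_1-x_2)^2/f$, a Riemann sum gives
\[
\sum_{\ell(k)=L}Af^{-s}=\big(\pi/6+o(1)\big)L^{-1-2s}\qquad(L\to\infty,\ s\to0^+).
\]
So $\sum_kAf^{-s}$ and $\sum_kA(f\ell)^{-s}$ have residues $\pi/12$ and $\pi/18$. As $6\pi/12\ne7\pi/18$, condition (R$'$) fails.

We end by showing that the exponent $\delta$ in \eqref{adm} cannot be taken to be zero. For $1\le t\le2$ put
\[
f_t=(1+x_1)\big(1+(x_2-tx_1)^2\big).
\]
This polynomial is positive and tends to infinity on the quadrant, and every $\partial^\alpha f_t/f_t$ is bounded there.

\begin{proposition}\label{Liouville}
For all $t$ outside a meagre subset of $[1,2]$, the series $\zeta(s;f_t,1)$ has no meromorphic continuation to a neighbourhood of $s=1$.
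\end{proposition}

\begin{proof}
For $\re s>1$ the series converges, and it is continuous in $t$. For real $s\ge1$, Poisson summation gives
\[
\sum_{k_2\ge0}\big(1+(k_2-tk_1)^2\big)^{-s}=\pi\sum_{j\in\Z}\exp\big(-2\pi|j|+2\pi ijtk_1\big)+O\Big(s-1+\frac1{1+k_1}\Big).
\]
Hence $a(t):=\lim_{s\to1^+}(s-1)\zeta(s;f_t,1)$ exists. It equals $\pi$ for irrational $t$, and $\pi\coth(\pi q)$ for rational $t$ with denominator $q$. So $a(t)$ is discontinuous at every rational point.

Let $E_M$ be the set of $t$ for which $(s-1)\zeta(s;f_t,1)$ extends holomorphically to $|s-1|<1/M$, with modulus at most $M$. By Montel's theorem, $E_M$ is closed and the restriction of $a$ to $E_M$ is continuous. Thus $E_M$ contains no interval. If the series is meromorphic near $1$, its pole there is simple because $a(t)$ is finite, and so $t\in E_M$ for some integer $M$.
\end{proof}

After a shift, the $f_t$ satisfy Essouabri's hypothesis $H_0S$, under which a meromorphic continuation is stated in \cite{Es} (see also \cite[\S1]{EM}). That statement therefore appears to need a further restriction on the coefficients. No result of \cite{Es} is used here.

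\end{document}
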